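\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Global solutions and sharp lifespans for 3D cubic quasilinear wave systems with small Sobolev initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
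We study the 3D cubic quasilinear wave system $\square_{c_i}u^i=G^i(u,\p u,\p^2u)$ with data $(u_0,u_1)$ of size $\ve$ in $H^{s+1}\times H^s$. Gao, Li and Yin proved almost global existence for integers $s\ge4$ and left global existence open for $s>\frac52$. We settle the problem for every $s>\frac52$, without weights, angular regularity or null conditions. If the cubic part of $G$ does not contain the undifferentiated unknown $u$, then the solution is global and scatters. If each cubic term contains at most one factor $u$, the lifespan is at least $e^{\kappa\ve^{-4}}$, and with two such factors it is at least $e^{\kappa\ve^{-2}}$. Both bounds are sharp, as shown by blowup for $\square u=u(\p_tu)^2$ and $\square u=u^2\p_tu$. In all cases the solution is global and scatters if $u_1$ is also small in $\dot H^{-\mu}$ for some $\mu>0$. The main ingredient is an energy estimate at frequency $2^K$ based on the Strichartz norm $L^p_tL^q_x$ with $q\approx K$. It is uniform in time and loses only $O(\ve^2)$ derivatives.
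\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results and remarks}

Let $c_1,\dots,c_m>0$, $\square_{c}=\p_t^2-c^2\Delta$ and $\p=(\p_0,\dots,\p_3)=(\p_t,\nabla)$. We consider the following problem for $u=(u^1,\dots,u^m)$:
\begin{equation}\label{eq:wave}
\left\{
\begin{aligned}
&\square_{c_i}u^i=G^i(u,\p u,\p^2u),\qquad (t,x)\in[0,\infty)\times\R^3,\quad 1\le i\le m,\\
&(u,\p_tu)(0,x)=(u_0,u_1)(x).
\end{aligned}
\right.
\end{equation}
The nonlinearity has the form
\begin{equation}\label{eq:G}
G=\sum_{\alpha,\beta=0}^3\cQ^{\alpha\beta}(u,\p u)\,\p^2_{\alpha\beta}u+\sum_{\alpha=0}^3\cS^\alpha(u,\p u)\,\p_\alpha u,
\end{equation}
where the real $m\times m$ matrices $\cQ^{\alpha\beta}$, $\cS^\alpha$ are smooth near the origin and satisfy
\begin{equation}\label{eq:sym}
\cQ^{\alpha\beta},\ \cS^\alpha=O(|u|^2+|\p u|^2),\qquad \cQ^{\alpha\beta}=\cQ^{\beta\alpha}=(\cQ^{\alpha\beta})^{T}.
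\end{equation}
The systems of Gao, Li and Yin \cite{GLY} are those in which the entries of these matrices are quadratic forms.

Let $n\in\{0,1,2\}$ be the least number such that the quadratic Taylor polynomials of all $\cQ^{\alpha\beta}$ and $\cS^\alpha$ have degree at most $n$ in $u$. Thus \emph{each cubic term of $G$ has at most $n$ undifferentiated factors}. Terms of order four and higher do not affect $n$. The lifespan $T_\ve$ is the supremum of the $T$ for which \eqref{eq:wave} has a solution
\[
u\in C([0,T];H^{s+1}(\R^3))\cap C^1([0,T];H^s(\R^3)).
\]

\begin{theorem}\label{thm:1}
Let $s>\frac52$ and assume \eqref{eq:G}--\eqref{eq:sym}. There are $\ve_0,\kappa,C>0$, depending only on $s$ and the system, such that if
\begin{equation}\label{data1}
\|u_0\|_{H^{s+1}(\R^3)}+\|u_1\|_{H^s(\R^3)}\le\ve\le\ve_0,
\end{equation}
then
\begin{equation}\label{lifespan}
T_\ve=\infty\ \ \text{for }n=0,\qquad T_\ve\ge e^{\kappa\ve^{-4}}\ \ \text{for }n=1,\qquad T_\ve\ge e^{\kappa\ve^{-2}}\ \ \text{for }n=2.
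\end{equation}
For $n=0$, the solution satisfies
\begin{gather}
\|\p u(t)\|_{H^{s-C\ve^2}}\le C\ve,\qquad \|\p u(t)\|_{H^s}\le C\ve(1+t)^{C\ve^2}\qquad(t\ge0),\label{main:energy}\\
\|\p u\|_{L^p([0,\infty);W^{1,q})}\le C\sqrt q\,\ve\qquad\big(\tfrac1p+\tfrac1q=\tfrac12,\ 2\le q<\infty\big),\label{main:str}
\end{gather}
and there is a finite energy solution $u^\infty$ of $\square_{c_i}u^{\infty,i}=0$, $1\le i\le m$, such that
\begin{equation}\label{main:scat}
\lim_{t\to+\infty}\|\p(u-u^\infty)(t)\|_{H^{s-C\ve^2}}=0.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:2}
Let $s>\frac52$, $\mu\in(0,1]$, and assume \eqref{eq:G}--\eqref{eq:sym} with any $n\in\{0,1,2\}$. There are $\ve_0,C>0$, depending only on $s$, $\mu$ and the system, such that if
\begin{equation}\label{data2}
\|u_0\|_{H^{s+1}(\R^3)}+\|u_1\|_{H^s(\R^3)}+\|u_1\|_{\dot H^{-\mu}(\R^3)}\le\ve\le\ve_0,
\end{equation}
then $T_\ve=\infty$ and \eqref{main:energy}--\eqref{main:scat} hold.
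\end{theorem}

The next result shows that the powers of $\ve$ in \eqref{lifespan} are optimal, and that Theorem \ref{thm:2} is false for $\mu=0$.

\begin{theorem}\label{thm:3}
Let $s>\frac52$ and $n\in\{1,2\}$. There is $C>0$ with the following property. For every $\ve\in(0,1]$ there is $u_1\in C_0^\infty(\R^3)$ with $\|u_1\|_{H^s}\le\ve$ for which the scalar problem
\begin{equation}\label{eq:example}
\p_t^2u-\Delta u=u^n(\p_tu)^{3-n},\qquad(u,\p_tu)(0)=(0,u_1)
\end{equation}
has lifespan $T_\ve\le\exp(C\ve^{-4/n})$.
\end{theorem}

\begin{remark}
For data satisfying only \eqref{data1}, the comparison with \cite[Theorem 1.1]{GLY} is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
 & \cite{GLY}, integer $s\ge4$ & Theorems \ref{thm:1} and \ref{thm:3}, real $s>\frac52$\\ \hline
$n=0$ & $T_\ve\ge e^{\kappa\ve^{-2}}$ & $T_\ve=\infty$, with scattering\\
$n=1$ & $T_\ve\ge e^{\kappa\ve^{-1}}$ & $T_\ve\ge e^{\kappa\ve^{-4}}$, sharp\\
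$n=2$ & $T_\ve\ge e^{\kappa\ve^{-1}}$ & $T_\ve\ge e^{\kappa\ve^{-2}}$, sharp
\end{tabular}
\end{center}
The equations \eqref{eq:example} belong to the class of \cite{GLY}. Sharpness refers to the class of all systems with a given $n$ and all data satisfying \eqref{data1}. The profile of $u_1$ in Theorem \ref{thm:3} depends on $\ve$, and particular systems may have longer lifespans.
\end{remark}

\begin{remark}
The dual form of Hardy's inequality gives $\|u_1\|_{\dot H^{-\mu}}\ls\||x|^\mu u_1\|_{L^2}$. Hence Theorem \ref{thm:2} contains the global existence and scattering statements of \cite[Theorem 1.2]{GLY}, which assumes that $\sum_{|a|\le5}\|\langle x\rangle^\mu\p_x^a(\nabla u_0,u_1)\|_{L^2}$ is small. Condition \eqref{data2} is translation invariant and puts no extra restriction on $u_0$.

For weighted data, \cite{GLY} also obtains decay rates and a uniform bound for the highest norm. No uniform decay rate holds under \eqref{data1} or \eqref{data2}, even for $G=0$, because a free wave can focus at an arbitrarily late time. We do not know whether the loss $C\ve^2$ in \eqref{main:energy} and \eqref{main:scat} can be removed.
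\end{remark}

\subsection{Applications of main results}

We apply the theorems to four models discussed in \cite[Section 1.2]{GLY}.
\begin{itemize}
\item \textit{The relativistic membrane equation}
\begin{equation}\label{app1}
\p_t\Big(\frac{\p_tu}{\sqrt{1-(\p_tu)^2+|\nabla u|^2}}\Big)=\Div\Big(\frac{\nabla u}{\sqrt{1-(\p_tu)^2+|\nabla u|^2}}\Big).
\end{equation}
Here $\cS^\alpha=0$ and $\cQ^{\alpha\beta}=-\p^\alpha u\,\p^\beta u/(1-(\p_tu)^2+|\nabla u|^2)$, where $(\p^\alpha)=(-\p_t,\nabla)$. Hence $n=0$.
\item \textit{The nonlinear membrane equation and a model from nonlinear electromagnetism}
\begin{equation}\label{app2}
\p_t^2u=\Div\Big(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\Big),\qquad\quad (1+(\p_tu)^2)\p_t^2u=\Delta u.
\end{equation}
Both have $n=0$.
\item \textit{The nematic liquid crystal equation}
\begin{equation}\label{app3}
\p_t^2u=c(u)\Div(c(u)\nabla u),\qquad c\in C^\infty,\quad c(0)>0,\quad c'(0)=0.
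\end{equation}
Here $G=(c(u)^2-c(0)^2)\Delta u+c(u)c'(u)|\nabla u|^2$.
\end{itemize}

\begin{cor}
Let $s>\frac52$. Under \eqref{data1}, the solutions of \eqref{app1} and \eqref{app2} are global and scatter, and the solution of \eqref{app3} has lifespan at least $e^{\kappa\ve^{-2}}$. Under \eqref{data2}, for example when $u_1=0$, the solution of \eqref{app3} is also global and scatters.
\end{cor}

\subsection{Previous results}

\noindent$\bullet$ \textbf{Localized data.} For small and rapidly decaying data, global existence for 3D cubic wave equations is classical, see \cite{Kl}. Pusateri and Shatah \cite{PS} worked with the weights $|x|$ and $|x|^2$. Gao, Li and Yin \cite{GLY} lowered the weight to $\langle x\rangle^\mu$ for any $\mu>0$, following work of Hou and Yin \cite{HY} on Klein--Gordon equations.

\smallskip
\noindent$\bullet$ \textbf{Unweighted data.} The obstruction is the failure of the endpoint Strichartz estimate in $L^2_tL^\infty_x$, see \cite{KM,MS}. For semilinear equations that are cubic in $\p u$, Machihara, Nakamura, Nakanishi and Ozawa \cite{MNNO} obtained global solutions under additional angular regularity. Without it, Fang and Wang \cite{FW} proved $T_\ve\ge e^{\kappa\ve^{-2}}$ for these equations when $s>1$. For quasilinear systems, the best earlier result known to us is \cite[Theorem 1.1]{GLY}; see also the survey in \cite[Table 1]{GY}.

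\smallskip
\noindent$\bullet$ \textbf{Other dispersive equations.} Ifrim and Tataru \cite{IT} conjectured that cubic quasilinear dispersive flows in dimension at least two have global scattering solutions for small nonlocalized data, and proved this for Schr\"odinger flows. Ifrim, Pineau and Tataru \cite{IPT} recently proved global existence for 3D gravity water waves with such data. These works use bilinear and interaction Morawetz estimates for dispersion relations with nondegenerate Hessian. The case $n=0$ of Theorem \ref{thm:1} is a result of the same kind for 3D wave systems, proved by a different method.

\subsection{Sketch of the proofs}

Take $n=0$ and write $V=\p u$. The usual energy inequality produces the factor $\exp(C\int_0^T\|V\|_{W^{1,\infty}}^2dt)$, and the available bound for the integral is $C\ve^2\ln T$. We replace $\ln T$ by the logarithm of the frequency.

For $\frac1p+\frac1q=\frac12$ and $q<\infty$, the Strichartz estimate holds globally in time with constant $O(\sqrt q)$. So we expect $\|V\|_{L^pW^{1,q}}^2\ls q\ve^2$. Let $E_K\approx2^{2sK}\|P_KV\|_{L^2}^2$ be the energy at frequency $2^K$, and ignore the other high frequencies for the moment. H\"older's inequality and interpolation between $L^2$ and $L^4$ give
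\[
E_K'\ls\|V\|_{W^{1,q}}^2\,2^{2sK}\|P_KV\|_{L^p}^2\ls\|V\|_{W^{1,q}}^2\,E_K^{1-\frac4q}\big(2^{sK}\|V\|_{L^4}\big)^{\frac8q}.
\]
If $V\in L^4_{t,x}$, the coefficient on the right is integrable over $[0,\infty)$. For $q\approx K$ the factor $2^{8sK/q}$ is bounded, so $\ln E_K$ increases by only $O(\ve^2K)$ above its initial bound. This is a loss of $O(\ve^2)$ derivatives, uniformly in time.

We recover the Strichartz norms from the constant coefficient equation on suitable subintervals of time. This costs half a derivative, and the argument closes for $s>\frac52$. When $n\ge1$, each undifferentiated factor is placed in $L^2_tL^\infty_x$ at the cost $\ln^{1/2}T$. The smallness condition becomes $\ve^2\ln^{n/2}T\ll1$, which gives \eqref{lifespan}. Under \eqref{data2}, $u$ satisfies the same global estimates as $V$ for large $q$, and this cost disappears.

Several ingredients have earlier sources. Tracking the growth of $L^q$ constants and then choosing $q$ goes back to Yudovich \cite{Yu}. Estimates with a small loss of regularity were developed for transport equations by Bahouri and Chemin \cite{BC1}. The subdivision of time is borrowed from the local theory of quasilinear waves \cite{BC2,Tat}, and our energy weights are a form of Tao's frequency envelopes \cite{Tao}. The logarithmic estimate in Lemma \ref{lem:log} is due to Joly, M\'etivier and Rauch \cite{JMR}. The proof of Theorem \ref{thm:3} transfers to low frequencies Lindblad's construction \cite{L1,L2} of plane waves with logarithmic profiles in a backward light cone, which he used to prove local ill-posedness.

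Section \ref{sec:2} collects standard tools, and Section \ref{sec:3} contains the linear estimates. The energy estimate is proved in Section \ref{sec:4}. Theorems \ref{thm:1} and \ref{thm:2} are proved together in Section \ref{sec:5}, and Theorem \ref{thm:3} in Section \ref{sec:6}.

\subsection{Notations}
\begin{itemize}
\item[$\blacktriangleright$] $V=\p u$, $U=(u,\p u)$ and $k_+=\max\{k,0\}$.
\item[$\blacktriangleright$] $L^p_TL^q=L^p([0,T];L^q(\R^3))$, and similarly for other spatial norms.
\item[$\blacktriangleright$] A pair $(p,q)\in[2,\infty]^2$ is \emph{admissible} if $\frac1p+\frac1q=\frac12$. The endpoint $(2,\infty)$ is included.
\item[$\blacktriangleright$] $\gamma_q=\sqrt q$ for $q<\infty$, and $\gamma_\infty=\ln^{1/2}(e+T)$.
\item[$\blacktriangleright$] $f\ls g$ means $f\le Cg$, where $C$ may depend on $s$, $\mu$ and the system. It never depends on $T$, $\ve$, the dyadic indices, or the variable Lebesgue exponents.
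\end{itemize}

\section{Preliminaries}\label{sec:2}

\subsection{Dyadic decomposition}

Fix a smooth even function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $k\in\Z$, let $P_{\le k}$ be the Fourier multiplier with symbol $\chi(2^{-k}|\xi|)$, and let $\dot P_k=P_{\le k}-P_{\le k-1}$. Put $P_0=P_{\le0}$ and $P_k=\dot P_k$ for $k\ge1$. By Young's inequality, these operators are bounded on $L^q$ and Bernstein's inequalities hold, uniformly in $q\in[1,\infty]$. In particular,
\begin{equation}\label{bern}
\|P_kU\|_{L^q}\ls\|P_kV\|_{L^q}\quad(k\ge1),\qquad \|P_k\nabla U\|_{L^q}\ls2^k\|P_kV\|_{L^q}\quad(k\ge0).
\end{equation}

\begin{lemma}\label{lem:comm}
If $k\ge0$, $r,d,b\in[1,\infty]$ and $\frac1r=\frac1d+\frac1b$, then $\|[P_k,a]\nabla f\|_{L^r}\ls\|\nabla a\|_{L^d}\|f\|_{L^b}$.
\end{lemma}
\begin{proof}
Let $\varphi_k$ be the kernel of $P_k$. Integration by parts gives
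\[
[P_k,a]\nabla f(x)=\int\nabla\varphi_k(z)\big(a(x-z)-a(x)\big)f(x-z)\,dz-P_k(f\nabla a)(x).
\]
Now use $\|a(\cdot-z)-a\|_{L^d}\le|z|\|\nabla a\|_{L^d}$ and $\int|z||\nabla\varphi_k|\,dz\ls1$.
\end{proof}

\subsection{The dispersive estimate and two classical inequalities}

The operator $\dot P_ke^{it|\nabla|}$ maps $L^1$ to $L^\infty$ with norm $O(2^{3k}(1+2^k|t|)^{-1})$, see \cite[Chapter 8]{BCD} or \cite[Section 2.2]{GLY}. Summing over $k\le1$ and interpolating with the $L^2$ bound, we get
\begin{equation}\label{disp}
\|P_{\le1}^2e^{it|\nabla|}f\|_{L^q}\ls|t|^{-(1-\frac2q)}\|f\|_{L^{q'}},\qquad2\le q\le\infty.
\end{equation}

We need the sharp Hardy--Littlewood--Sobolev inequality on the line.

\begin{lemma}[Lieb \cite{Lieb}]\label{lem:HLS}
For $2<p<\infty$ and $\lambda=\frac2p$,
\[
\big\||\cdot|^{-\lambda}*g\big\|_{L^p(\R)}\le\pi^{\lambda-\frac12}\frac{\Gamma(\frac{1-\lambda}2)}{\Gamma(1-\frac\lambda2)}\|g\|_{L^{p'}(\R)}.
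\]
\end{lemma}
If $(p,q)$ is admissible, this constant is at most $\sqrt\pi\,q$. Indeed, $\frac{1-\lambda}2=\frac1q$, $\Gamma(\frac1q)\le q$, and $\Gamma\ge1$ on $(0,1]$.

\begin{lemma}[Christ--Kiselev \cite{CK}, in the form of \cite{SS}]\label{lem:CK}
Let $\mathcal K(t,\tau)$ be a continuous family of bounded operators between Banach spaces $\mathcal X$ and $\mathcal Y$, and let $1\le a<p<\infty$. Suppose that $F\mapsto\int_0^T\mathcal K(t,\tau)F(\tau)d\tau$ maps $L^a([0,T];\mathcal X)$ to $L^p([0,T];\mathcal Y)$ with norm $C_0$. Then $F\mapsto\int_0^t\mathcal K(t,\tau)F(\tau)d\tau$ has norm at most $CC_0$, where $C$ depends only on a positive lower bound for $\frac1a-\frac1p$.
\end{lemma}

\section{Linear Strichartz estimates near the endpoint}\label{sec:3}

\subsection{Free waves}

In this subsection $k\in\Z$, and $f\in L^2(\R^3)$ has Fourier support in $\{|\xi|\le2^{k+1}\}$.

\begin{lemma}\label{lem:sqrt}
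For admissible $(p,q)$ with $q<\infty$,
\[
\|e^{\pm it|\nabla|}f\|_{L^p(\R;L^q)}\ls\sqrt q\,2^{\frac{2k}p}\|f\|_{L^2}.
\]
\end{lemma}
\begin{proof}
The case $q=2$ is trivial, and by scaling we may take $k=0$. Let $Sf=P_{\le1}e^{\pm it|\nabla|}f$. Since $1-\frac2q=\frac2p$, \eqref{disp} and Lemma \ref{lem:HLS} give
\[
\|SS^*F\|_{L^pL^q}\ls\Big\|\int|t-\tau|^{-\frac2p}\|F(\tau)\|_{L^{q'}}d\tau\Big\|_{L^p_t}\ls q\|F\|_{L^{p'}L^{q'}}.
\]
Hence $S:L^2\to L^pL^q$ has norm $O(\sqrt q)$.
\end{proof}

The next lemma is a form of the estimate of \cite{JMR}. At low frequencies it gains half a power of the logarithm over the bound used in \cite{GLY}, so we include a proof.

\begin{lemma}\label{lem:log}
For $T>0$,
\[
\big\||\nabla|^{-1}e^{\pm it|\nabla|}f\big\|_{L^2_TL^\infty}\ls\ln^{\frac12}(e+2^kT)\|f\|_{L^2}.
\]
\end{lemma}
\begin{proof}
By scaling, take $k=0$. We have
\[
\frac{\cos(t|\xi|)}{|\xi|^2}=\frac1{|\xi|^2}-\int_0^{|t|}\frac{\sin(\tau|\xi|)}{|\xi|}d\tau.
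\]
By Kirchhoff's formula, the kernel of this multiplier is $(4\pi|x|)^{-1}\mathbf 1_{\{|x|>|t|\}}$. The kernel of $P_{\le1}^2|\nabla|^{-2}\cos(t|\nabla|)$ is therefore $O(|t|^{-1})$. It is also $O(1)$, because $|\xi|^{-2}$ is locally integrable.

For $F\in C_0^\infty((0,T)\times\R^3)$, put $\Phi_\pm=\int_0^TP_{\le1}|\nabla|^{-1}e^{\mp it|\nabla|}F(t)dt$. Then
\begin{align*}
\|\Phi_+\|_{L^2}^2+\|\Phi_-\|_{L^2}^2&=2\iint\big(P_{\le1}^2|\nabla|^{-2}\cos((t-\tau)|\nabla|)F(\tau),F(t)\big)_{L^2}\,d\tau dt\\
&\ls\iint\frac{\|F(\tau)\|_{L^1}\|F(t)\|_{L^1}}{1+|t-\tau|}\,d\tau dt\ls\ln(e+T)\|F\|_{L^2_TL^1}^2.
\end{align*}
The lemma follows by duality.
\end{proof}

\subsection{Inhomogeneous estimates}

In this subsection $c\in\{c_1,\dots,c_m\}$, and $w\in C([0,T];H^1)\cap C^1([0,T];L^2)$ solves $\square_cw=F\in L^1_TL^2$.

\begin{lemma}\label{lem:slice}
Let $k\ge0$, $d>0$ and $J\ge1$. Suppose that $\|P_k\p w\|_{L^\infty_TL^2}\le d$ and $\|P_kF\|_{L^1_TL^2}\le Jd$. Then, for every admissible $(p,q)$,
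\[
\|P_k\p w\|_{L^p_TL^q}\ls\gamma_q\big((k+1)2^{2k}J\big)^{\frac1p}d.
\]
\end{lemma}
\begin{proof}
We may assume $p<\infty$. Divide $[0,T]$ into at most $2J$ intervals $I$ with $\|P_kF\|_{L^1(I;L^2)}\le d$. On each $I$, use Duhamel's formula from the left endpoint and Minkowski's inequality. If $q<\infty$, apply Lemma \ref{lem:sqrt}. If $q=\infty$, apply Lemma \ref{lem:log} with $|\nabla|f$ in place of $f$, and use $\ln(e+2^kcT)\ls(k+1)\ln(e+T)$. In both cases,
\[
\|P_k\p w\|_{L^p(I;L^q)}\ls\gamma_q\big((k+1)2^{2k}\big)^{\frac1p}d.
\]
Summing the $p$-th powers proves the lemma.
\end{proof}

\begin{lemma}\label{lem:low}
(1) One has
\[
\gamma_\infty^{-1}\|P_0w\|_{L^2_TL^\infty}+\|P_0w\|_{L^3_TL^\infty}\ls\|\p w(0)\|_{L^2}+\|F\|_{L^1_TL^2}.
\]
(2) Let $\mu\in(0,1]$. Fix an admissible pair $(p_0,q_0)$ with $\max\{8,\frac4\mu\}\le q_0<\infty$, and let $\frac1{r_0}=\frac12+\frac2{q_0}$. For every admissible $(p,q)$ with $q_0\le q<\infty$,
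\[
\|P_0w\|_{L^p_TL^q}\le C(q_0)\sqrt q\,\big(\|\p w(0)\|_{\dot H^{-\mu}}+\|F\|_{L^{p_0/2}_TL^{r_0}}\big).
\]
\end{lemma}
\begin{proof}
(1) The first term is bounded by Lemma \ref{lem:log} and Duhamel's formula. For the second, Bernstein's inequality and Lemma \ref{lem:sqrt} give
\[
\|\dot P_kw\|_{L^3_TL^\infty}\ls2^{\frac k2}\|\dot P_kw\|_{L^3_TL^6}\ls2^{\frac k6}\big(\|\p w(0)\|_{L^2}+\|F\|_{L^1_TL^2}\big),
\]
and we sum over $k\le0$.

(2) The pair $(\frac{q_0}2,r_0')$ is admissible, with dual exponents $(\frac{p_0}2,r_0)$. So the dual form of Lemma \ref{lem:sqrt} gives
\[
\Big\|\dot P_k\int_0^Te^{\mp ic\tau|\nabla|}F(\tau)d\tau\Big\|_{L^2}\ls2^{\frac{4k}{q_0}}\|F\|_{L^{p_0/2}_TL^{r_0}}.
\]
Since $\frac{p_0}2\le\frac43$ and $p\ge2$, Lemma \ref{lem:CK} applies with a constant independent of $q$. Together with Lemma \ref{lem:sqrt} and $\frac2p-1=-\frac2q$, it yields
\[
\|\dot P_kw\|_{L^p_TL^q}\ls\sqrt q\,2^{-\frac{2k}q}\Big(2^{\mu k}\|\p w(0)\|_{\dot H^{-\mu}}+2^{\frac{4k}{q_0}}\|F\|_{L^{p_0/2}_TL^{r_0}}\Big).
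\]
Both $\mu-\frac2q$ and $\frac4{q_0}-\frac2q$ are at least $\frac2{q_0}$, so we can sum over $k\le0$.
\end{proof}

\section{A priori estimates}\label{sec:4}

\subsection{Reformulation as a symmetric hyperbolic system}

Multiply $\cQ^{\alpha\beta}$ and $\cS^\alpha$ by a cutoff function of $U$ that has small support and equals $1$ near the origin. Sections \ref{sec:4} and \ref{sec:5} deal with this modified system. The solutions obtained there satisfy $\|U\|_{L^\infty}\ls\ve$, so they also solve the original one.

Write $V=(v_0,\dots,v_3)$ with $v_\alpha=\p_\alpha u$, and let $g^{jl}=\delta^{jl}\diag(c_1^2,\dots,c_m^2)+\cQ^{jl}$. Repeated indices $j,l\in\{1,2,3\}$ and $\alpha\in\{0,\dots,3\}$ are summed. Then \eqref{eq:wave} gives
\[
(I-\cQ^{00})\p_tv_0=2\cQ^{0j}\p_jv_0+g^{jl}\p_jv_l+\cS^\alpha v_\alpha,\qquad g^{lj}\p_tv_j=g^{lj}\p_jv_0\quad(l=1,2,3).
\]
By \eqref{eq:sym}, this system has the form
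\begin{equation}\label{eq:symhyp}
\cA^0(U)\p_tV=\cA^j(U)\p_jV+\mathcal B(U)V,
\end{equation}
where the matrices $\cA^\alpha$ are symmetric and bounded, and $\cA^0$ is uniformly positive definite. Equivalently,
\begin{equation}\label{eq:V}
\p_tV=\big(\mathcal L^j+\mathcal H^j(U)\big)\p_jV+\mathcal H^0(U)V,\qquad\mathcal L^j=\cA^0(0)^{-1}\cA^j(0).
\end{equation}
Comparing the first $m$ rows of \eqref{eq:V} with \eqref{eq:wave}, we find that
\begin{equation}\label{eq:Gblock}
G\ \text{ consists of the first $m$ components of }\ \mathcal H^j(U)\p_jV+\mathcal H^0(U)V.
\end{equation}
The quadratic Taylor polynomials of the entries of $\mathcal H^\alpha$ and $\cA^\alpha-\cA^\alpha(0)$ are linear combinations of those of the entries of $\cQ^{\alpha\beta}$ and $\cS^\alpha$. Each such entry can therefore be written as
\begin{equation}\label{split}
a_2(U)+a_3(U),
\end{equation}
where $a_2$ is a quadratic form of degree at most $n$ in $u$, and $a_3$ is smooth and vanishes to third order at $0$.

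Together with $\p_tu=v_0$, \eqref{eq:symhyp} is a symmetric hyperbolic system for $U$, and it preserves the constraints $v_j=\p_ju$. By the classical local theory (\cite{Kato}, \cite[Chapter 5]{Tay}), for $s>\frac52$ there is a unique maximal solution
\[
U\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1}),
\]
and $\|U(t)\|_{H^s}$ is unbounded if $T^*<\infty$. Since $\p_tu=v_0$, it follows that
\begin{equation}\label{cont}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\|V(t)\|_{H^s}=\infty.
\end{equation}
In the rest of this section, $T<T^*$ and $\|U\|_{L^\infty_TL^\infty}\le1$.

\subsection{Treatment of the nonlinearity}

Define
\[
(X,Y)=(V,V),\ (U,V),\ (U,U)\qquad\text{for }n=0,\ 1,\ 2\text{ respectively}.
\]
Every monomial of $a_2$ is a component of $X$ times a component of $Y$. Every component of $V$ is a component of $Y$, and every component of $Y$ is a component of $X$. For $q_1,q_2\in[8,\infty]$, put
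\begin{equation}\label{def:M}
\theta=\frac1{q_1}+\frac1{q_2}\in\Big[0,\frac14\Big],\qquad M(t)=\|X(t)\|_{W^{1,q_1}}\|Y(t)\|_{W^{1,q_2}},\qquad M_*(t)=\|U(t)\|_{W^{1,\infty}}^3.
\end{equation}
Fix $N=\lceil s\rceil+2$. For $k\ge0$ and a scalar function $a$ on $\R^3$, set
\begin{gather*}
D_k^b=\sum_{k'\ge0}2^{-N(k-k')_+}\|P_{k'}V\|_{L^b},\\
\cN_k^r(a)=\|P_k(aV)\|_{L^r}+\|[P_k,a]\nabla V\|_{L^r}+2^{-k}\|P_k(a\nabla V)\|_{L^r}.
\end{gather*}

\begin{lemma}\label{lem:nonlin}
Let $a_2,a_3$ be as in \eqref{split}, $b\in[2,4]$ and $\frac1r=\frac1b+\theta$. At each $t\in[0,T]$,
\begin{alignat}{2}
\|a_2(U)\|_{L^{1/\theta}}+\|\p(a_2(U))\|_{L^{1/\theta}}&\ls M,&\qquad\|a_3(U)\|_{L^\infty}+\|\p(a_3(U))\|_{L^\infty}&\ls M_*,\label{coef}\\
\cN_k^r(a_2(U))&\ls MD_k^b,&\cN_k^2(a_3(U))&\ls M_*D_k^2.\label{tame}
\end{alignat}
The constants are independent of $q_1$, $q_2$, $b$ and $k$.
\end{lemma}
\begin{proof}
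By \eqref{eq:V}, $|\p U|\ls|V|+|\nabla V|$. Hence
\[
|a_2(U)|+|\p(a_2(U))|\ls|X|(|Y|+|\nabla Y|),\qquad|a_3(U)|+|\p(a_3(U))|\ls|U|^2(|U|+|\nabla U|).
\]
This proves \eqref{coef}.

For \eqref{tame}, write $f=f^\flat+f^\sharp$, where $f^\flat=P_{\le k-5}f$ if $k\ge5$ and $f^\flat=0$ if $k\le4$. We split the explicit factor $V$ in $\cN_k^r(a)$ in this way.

\smallskip
\noindent\textbf{Case 1.} \textit{The contribution of $V^\sharp$.}
We have $\|V^\sharp\|_{L^b}\ls D_k^b$ and
\[
P_k(a\nabla V^\sharp)=[P_k,a]\nabla V^\sharp+aP_k\nabla V^\sharp.
\]
By Lemma \ref{lem:comm} and H\"older's inequality, $V^\sharp$ contributes $O(\|a\|_{W^{1,1/\theta}}D_k^b)$ to $\cN_k^r(a)$ and $O(\|a\|_{W^{1,\infty}}D_k^2)$ to $\cN_k^2(a)$. Now apply \eqref{coef}.

\smallskip
For the contribution of $V^\flat$ we may assume $k\ge5$. Then $P_kV^\flat=0$, and $\|U^\sharp\|_{L^b}\ls D_k^b$ by \eqref{bern}. It suffices to estimate $P_k(ah)$, where $h$ is a component of $V^\flat$ or $\nabla V^\flat$. The Fourier support of $h$ lies in $\{|\xi|\le2^{k-4}\}$.

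\smallskip
\noindent\textbf{Case 2.} \textit{The contribution of $V^\flat$ for $a=a_2(U)$.}
Let $fg$ be a monomial of $a_2(U)$. Since $P_k(f^\flat g^\flat h)=0$,
\[
\|P_k(fgh)\|_{L^r}\ls\|f^\sharp gh\|_{L^r}+\|f^\flat g^\sharp h\|_{L^r}\ls\|U^\sharp\|_{L^b}\|X\|_{L^{q_1}}\|V\|_{W^{1,q_2}}\ls MD_k^b.
\]

\noindent\textbf{Case 3.} \textit{The contribution of $V^\flat$ for $a=a_3(U)$.}
Since $P_k\big(h\,P_{\le k-3}a_3(U^\flat)\big)=0$,
\begin{align*}
\|P_k(a_3(U)h)\|_{L^2}&\ls\|h\|_{L^\infty}\big(\|a_3(U)-a_3(U^\flat)\|_{L^2}+\|(1-P_{\le k-3})a_3(U^\flat)\|_{L^2}\big)\\
&\ls\|U\|_{W^{1,\infty}}\big(\|U\|_{L^\infty}^2\|U^\sharp\|_{L^2}+2^{-Nk}\|\nabla^N(a_3(U^\flat))\|_{L^2}\big).
\end{align*}
The function $\nabla^N(a_3(U^\flat))$ is a sum of terms
\[
a_3^{(\ell)}(U^\flat)\,\nabla^{N_1}U^\flat\cdots\nabla^{N_\ell}U^\flat,\qquad N_i\ge1,\quad N_1+\dots+N_\ell=N.
\]
The first factor is $O(\|U\|_{L^\infty}^{(3-\ell)_+})$. By the Gagliardo--Nirenberg inequality, the product of the others has $L^2$ norm $O(\|U\|_{L^\infty}^{\ell-1}\|\nabla^NU^\flat\|_{L^2})$. Thus, by \eqref{bern},
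\[
2^{-Nk}\|\nabla^N(a_3(U^\flat))\|_{L^2}\ls\|U\|_{L^\infty}^22^{-Nk}\|\nabla^NU^\flat\|_{L^2}\ls\|U\|_{L^\infty}^2D_k^2.
\]
This completes the proof of \eqref{tame}.
\end{proof}

Applying Lemma \ref{lem:nonlin} with $r=2$ to \eqref{eq:Gblock}, we obtain
\begin{equation}\label{est:G}
\|P_kG\|_{L^2}\ls2^k\big(MD_k^b+M_*D_k^2\big),\qquad\frac1b=\frac12-\theta.
\end{equation}

\subsection{Energy estimates}

For integers $K,k\ge0$, define
\[
\omega_{K,k}=2^{sK}\min\{2^{(s+1)(k-K)},\,2^{k-K}\}.
\]
These weights satisfy
\begin{equation}\label{weights}
\omega_{K,K}=2^{sK},\qquad\omega_{K,k}\le2^{sk-|k-K|},\qquad\omega_{K,k}\le2^{(s-1)K+k},\qquad2\le\frac{\omega_{K,k+1}}{\omega_{K,k}}\le2^{s+1}.
\end{equation}
Put
\[
e_k(t)=\int_{\R^3}\cA^0(U)P_kV\cdot P_kV\,dx,\qquad E_K(t)=\sum_{k\ge0}\omega_{K,k}^2e_k(t),\qquad Z(t)=\sum_{k\ge0}2^k\|P_kV(t)\|_{L^4}.
\]
The function $Z$ is bounded on $[0,T]$ by Bernstein's inequality. Since $e_k\approx\|P_kV\|_{L^2}^2$, the first two properties in \eqref{weights} give
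\begin{equation}\label{EK}
2^{2sK}\|P_KV\|_{L^2}^2\ls E_K,\qquad\sum_{K\ge0}E_K\approx\|V\|_{H^s}^2.
\end{equation}

\begin{lemma}[Energy estimate]\label{lem:energy}
For all $K\ge0$, $q_1,q_2\in[8,\infty]$, $\ve>0$ and $t\in[0,T]$,
\begin{equation}\label{est:energy}
E_K(t)\le\big(E_K(0)+2^{-2K}\ve^2\big)\exp\Big(C\int_0^t\Big[M\Big(\frac{2^{sK}Z}{\ve}\Big)^{4\theta}+M_*\Big]d\tau\Big).
\end{equation}
The constant $C$ depends only on $s$ and the system. For $\theta=0$, the factor with exponent $4\theta$ is read as $1$.
\end{lemma}
\begin{proof}
Apply $P_k$ to \eqref{eq:V} and multiply by $\cA^0$. This gives
\[
\cA^0\p_tP_kV=\cA^j\p_jP_kV+\cA^0R_k,\qquad R_k=[P_k,\mathcal H^j(U)]\p_jV+P_k(\mathcal H^0(U)V).
\]
By symmetry and integration by parts,
\[
e_k'=\int\big(\p_t(\cA^0(U))-\p_j(\cA^j(U))\big)P_kV\cdot P_kV\,dx+2\int\cA^0R_k\cdot P_kV\,dx.
\]
Choose $b$ with $\frac2b=1-\theta$, so that the exponent $r$ in Lemma \ref{lem:nonlin} equals $b'$. Splitting the coefficients as in \eqref{split} and using \eqref{coef}--\eqref{tame}, we find
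\begin{equation}\label{ek}
|e_k'|\ls M(D_k^b)^2+M_*(D_k^2)^2.
\end{equation}
The last property in \eqref{weights} and $N\ge s+2$ imply $\omega_{K,k}2^{-N(k-k')_+}\le2^{-|k-k'|}\omega_{K,k'}$. By Young's inequality for sequences,
\[
\sum_k\omega_{K,k}^2(D_k^b)^2\ls\sum_k\omega_{K,k}^2\|P_kV\|_{L^b}^2,\qquad\sum_k\omega_{K,k}^2(D_k^2)^2\ls E_K.
\]
Next, $\frac1b=\frac{1-2\theta}2+\frac{2\theta}4$. H\"older's inequality in $x$ and in $k$, and the third property in \eqref{weights}, give
\[
\sum_k\omega_{K,k}^2\|P_kV\|_{L^b}^2\ls E_K^{1-2\theta}\Big(\sum_k\omega_{K,k}^2\|P_kV\|_{L^4}^2\Big)^{2\theta}\le E_K^{1-2\theta}\big(2^{(s-1)K}Z\big)^{4\theta}.
\]
In particular, $\sum_k\omega_{K,k}^2|e_k'|$ is bounded on $[0,T]$. Hence $E_K$ is Lipschitz, and almost everywhere
\[
E_K'\ls ME_K^{1-2\theta}\big(2^{(s-1)K}Z\big)^{4\theta}+M_*E_K.
\]
Divide by $E_K+2^{-2K}\ve^2$ and use
\[
\frac{E_K^{1-2\theta}}{E_K+2^{-2K}\ve^2}\le(2^{-K}\ve)^{-4\theta}.
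\]
Integration in time yields \eqref{est:energy}.
\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:5}

\subsection{Bootstrap assumptions}

For Theorem \ref{thm:1}, put $\nu=n$. For Theorem \ref{thm:2}, put $\nu=0$. Fix
\[
\eta=\min\Big\{\frac12,\frac{2s-5}6\Big\},\qquad\sigma=\frac52+2\eta\le s-\eta.
\]
Let $q_0=\frac8\eta$ for Theorem \ref{thm:1} and $q_0=\max\{\frac8\eta,\frac4\mu\}$ for Theorem \ref{thm:2}. Let $(p_0,q_0)$ be admissible.

Let $\ve_1=B\ve$, where $B\ge1$ will be chosen later. Suppose that $T<T^*$ and that, for all $k\ge0$,
\begin{align}
\|P_kV\|_{L^\infty_TL^2}&\le\ve_12^{-\sigma k},\label{B1}\\
\|P_kG\|_{L^1_TL^2}&\le\ve_12^{(1+\eta-\sigma)k}.\label{B2}
\end{align}
For Theorem \ref{thm:2} only, suppose also that
\begin{equation}\label{B3}
\|P_0u\|_{L^{p_0}_TL^{q_0}}\le\ve_1.
\end{equation}
Finally, assume that
\begin{equation}\label{rho}
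\rho=\rho(T):=B^3\ve^2\ln^{\frac\nu2}(e+T)\le\rho_0,
\end{equation}
where $\rho_0\in(0,1]$ is a small constant independent of $B$. We shall prove \eqref{B1}--\eqref{B3} with $C\ve$ in place of $\ve_1$. Until $B$ is fixed, all constants are independent of $B$.

By \eqref{rho}, $\ve\le\ve_1\le\rho_0^{1/2}$ and $\ve_1^3\le\rho\ve$. By \eqref{B1} and the inequality $\|u\|_{L^\infty}\ls\|\nabla u\|_{H^1}$,
\begin{equation}\label{Linfty}
\|U\|_{L^\infty_TL^\infty}\ls\|V\|_{L^\infty_TH^2}\ls\ve_1.
\end{equation}
Thus the results of Section \ref{sec:4} apply if $\rho_0$ is small.

\subsection{Strichartz estimates for the solution}

Apply Lemma \ref{lem:slice} to each $u^i$, with $d=\ve_12^{-\sigma k}$ and $J=2^{(1+\eta)k}$. Since $k+1\ls2^{\eta k}$, for every admissible $(p,q)$ we get
\begin{equation}\label{S1}
\|P_kV\|_{L^p_TL^q}\ls\gamma_q\ve_12^{(\frac{3+2\eta}p-\sigma)k}\le\gamma_q\ve_12^{-(1+\eta)k}.
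\end{equation}
Consequently,
\begin{equation}\label{S2}
\|V\|_{L^p_TW^{1,q}}\ls\gamma_q\ve_1,\qquad\|Z\|_{L^4(0,T)}\ls\ve_1.
\end{equation}
Bernstein's inequality and the first inequality in \eqref{S1}, with $(p,q)=(3,6)$, also give
\[
\|P_kV\|_{L^3_TL^\infty}\ls2^{\frac k2}\|P_kV\|_{L^3_TL^6}\ls\ve_12^{-(1+\eta)k}.
\]

We now include the undifferentiated unknown. By \eqref{bern},
\begin{equation}\label{UW}
\|U\|_{W^{1,q}}\ls\|P_0u\|_{L^q}+\sum_{k\ge0}2^k\|P_kV\|_{L^q}.
\end{equation}
Since \eqref{B2} gives $\|G\|_{L^1_TL^2}\ls\ve_1$, Lemma \ref{lem:low}(1) and the preceding bounds yield
\begin{equation}\label{S3}
\|U\|_{L^2_TW^{1,\infty}}\ls\gamma_\infty\ve_1,\qquad\int_0^TM_*\,dt\ls\ve_1^3\le\rho\ve.
\end{equation}

In the case of Theorem \ref{thm:2}, \eqref{B3}, \eqref{S1} and \eqref{UW} give $\|U\|_{L^{p_0}_TL^{q_0}}\ls\ve_1$. By \eqref{eq:Gblock}, $|G|\ls|U|^2(|V|+|\nabla V|)$. Hence
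\[
\|G\|_{L^{p_0/2}_TL^{r_0}}\ls\|U\|_{L^{p_0}_TL^{q_0}}^2\|V\|_{L^\infty_TH^1}\ls\ve_1^3\le\ve.
\]
Also $\|\nabla u_0\|_{\dot H^{-\mu}}\ls\|u_0\|_{H^1}$, because $\mu\le1$. So \eqref{data2} and Lemma \ref{lem:low}(2) show that, for admissible $(p,q)$ with $q_0\le q<\infty$,
\begin{equation}\label{S4}
\|P_0u\|_{L^p_TL^q}\ls\sqrt q\,\ve,\qquad\|U\|_{L^p_TW^{1,q}}\ls\sqrt q\,\ve_1.
\end{equation}
In particular, \eqref{B3} holds with $C\ve$ in place of $\ve_1$.

Given $q\in[q_0,\infty)$, choose the exponents in \eqref{def:M} as
\begin{equation}\label{choice}
(q_1,q_2)=(q,q),\ (\infty,q),\ (\infty,\infty)\qquad\text{for }\nu=0,\ 1,\ 2\text{ respectively}.
\end{equation}
Then $\theta\le\frac2q$. Let $(p_1,q_1)$ and $(p_2,q_2)$ be admissible, so that $\frac1{p_1}+\frac1{p_2}=1-\theta$. For Theorem \ref{thm:1}, $U$ enters $M$ only with the exponent $\infty$, and we use \eqref{S2} and \eqref{S3}. For Theorem \ref{thm:2}, we use \eqref{S4}. In every case,
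\begin{equation}\label{S5}
\|M\|_{L^{\frac1{1-\theta}}(0,T)}\le\|X\|_{L^{p_1}_TW^{1,q_1}}\|Y\|_{L^{p_2}_TW^{1,q_2}}\ls\gamma_{q_1}\gamma_{q_2}\ve_1^2\le q\ve_1^2\ln^{\frac\nu2}(e+T)=\frac{q\rho}B.
\end{equation}

\subsection{Uniform energy estimates}

Fix $K\ge0$ and use \eqref{choice} with
\[
q=q_0+K.
\]
Then $K\theta\le2$ and $4\theta\le1$. By H\"older's inequality in time, \eqref{S2} and \eqref{S5},
\[
\int_0^TM\Big(\frac{2^{sK}Z}\ve\Big)^{4\theta}dt\le2^{8s}\|M\|_{L^{\frac1{1-\theta}}(0,T)}\Big(\frac{\|Z\|_{L^4(0,T)}}\ve\Big)^{4\theta}\ls\frac{q\rho}B\cdot B=(q_0+K)\rho.
\]
Lemma \ref{lem:energy} and \eqref{S3} now give a constant $C_1$ such that
\[
\sup_{t\le T}E_K(t)\ls2^{2C_1\rho K}\big(E_K(0)+2^{-2K}\ve^2\big)\qquad\text{for all }K\ge0.
\]
Divide by $2^{2C_1\rho K}$, sum over $K$ and use \eqref{EK}. We obtain
\begin{equation}\label{uniform}
\sum_{K\ge0}2^{2(s-C_1\rho)K}\|P_KV\|_{L^\infty_TL^2}^2\ls\ve^2.
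\end{equation}
Choose $\rho_0\le\eta/C_1$. Then $s-C_1\rho\ge\sigma$, so \eqref{B1} holds with $C\ve$ in place of $\ve_1$.

To improve \eqref{B2}, use \eqref{choice} with $q=q_0$, and let $\frac1b=\frac12-\theta$. The pair $(\frac1\theta,b)$ is admissible, $b\le4$, and $(3+2\eta)\theta\le\frac8{q_0}\le\eta$. Since $0<\sigma-\eta<\sigma<N$, it follows from \eqref{S1} and \eqref{B1} that
\[
\|D_k^b\|_{L^{1/\theta}(0,T)}\ls\ve_12^{(\eta-\sigma)k},\qquad\|D_k^2\|_{L^\infty(0,T)}\ls\ve_12^{-\sigma k}.
\]
Combining these bounds with \eqref{est:G}, \eqref{S3} and \eqref{S5}, we get
\[
\|P_kG\|_{L^1_TL^2}\ls\Big(\frac\rho B+\rho\ve\Big)\ve_12^{(1+\eta-\sigma)k}\ls\ve\,2^{(1+\eta-\sigma)k}.
\]

We have shown that \eqref{B1}--\eqref{B3} hold with $C_2\ve$ in place of $\ve_1$, where $C_2\ge1$ is independent of $B$. Enlarge $C_2$ so that these improved bounds also hold for $T=0$, and fix $B=2C_2$. The best constant in \eqref{B1}--\eqref{B3} depends continuously on $T$, since $U\in C([0,T^*);H^s)$ and $G\in C([0,T^*);H^{s-1})$. By continuity, all the estimates above hold for every $T<T^*$ that satisfies \eqref{rho}.

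\subsection{Lower bounds for the lifespan}

Let $T<T^*$ satisfy \eqref{rho}. Apply Lemma \ref{lem:energy} with $q_1=q_2=\infty$ and sum over $K$. By \eqref{EK} and \eqref{S3},
\begin{equation}\label{top}
\|V(T)\|_{H^s}\ls\ve\exp\big(C\|U\|_{L^2_TW^{1,\infty}}^2\big)\le\ve(e+T)^{C'\ve^2}.
\end{equation}
In view of \eqref{cont}, either $T^*=\infty$ or $\rho(T^*)>\rho_0$. So every $T$ satisfying \eqref{rho} is less than $T^*$. By \eqref{Linfty}, for small $\ve$ the function $u$ solves the original system on $[0,T]$.

If $\nu=0$ and $\ve$ is small, \eqref{rho} holds for every $T$, and hence $T_\ve=\infty$. If $\nu=n\in\{1,2\}$, then
\[
\ln(e+T_\ve)\ge(\rho_0B^{-3})^{\frac2n}\ve^{-\frac4n}.
\]
This proves \eqref{lifespan} and the global existence in Theorem \ref{thm:2}. For $\nu=0$ we have $\rho=B^3\ve^2$, so \eqref{uniform}, \eqref{top} and \eqref{S2} give \eqref{main:energy} and \eqref{main:str}.

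\subsection{Scattering}

Let $\nu=0$. Letting $T\to\infty$ in \eqref{B2}, we see that $G\in L^1([0,\infty);L^2)$. Therefore
\[
u^{\infty,i}(t)=u^i(t)+\int_t^\infty\frac{\sin(c_i(t-\tau)|\nabla|)}{c_i|\nabla|}G^i(\tau)\,d\tau
\]
defines a finite energy solution of $\square_{c_i}u^{\infty,i}=0$, and $\|\p(u-u^\infty)(t)\|_{L^2}\to0$ as $t\to\infty$. The energy of each $P_ku^{\infty,i}$ is conserved, so
\[
\sup_{t\ge0}\|P_k\p u^\infty(t)\|_{L^2}\ls\sup_{t\ge0}\|P_kV(t)\|_{L^2}.
\]
By \eqref{uniform} with $T\to\infty$, dominated convergence applies to the series
\[
\sum_{k\ge0}2^{2(s-C_1\rho)k}\|P_k\p(u-u^\infty)(t)\|_{L^2}^2.
\]
It therefore tends to zero as $t\to\infty$. This proves \eqref{main:scat} and completes the proofs of Theorems \ref{thm:1} and \ref{thm:2}.\qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:6}

\subsection{The initial data}

Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,-\frac12]$ and $\zeta=1$ on $[0,\infty)$. For $R\ge e$ and $\delta\in(0,1]$, define
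\[
h(y)=\frac{\delta\ve}{\sqrt R}\Big(\chi(4y)+\frac{\zeta(y)\chi(y/R)}{(y+2)\sqrt{\ln R}}\Big),\qquad u_1(x)=h(x_1)\,\chi\Big(\frac{x_2^2+x_3^2}{2R(x_1+2)}\Big).
\]
Here $h\ge0$ is supported in $[-\frac12,2R]$, and $u_1=0$ for $x_1\le-\frac12$. Thus $u_1\in C_0^\infty(\R^3)$.

On $\{x_1\ge-\frac12\}$, every derivative of the last factor of $u_1$ is bounded uniformly in $R$. For fixed $x_1$, that factor is supported in a disc of area $4\pi R(x_1+2)$. Moreover,
\[
|h^{(j)}(y)|\le C_j\frac{\delta\ve}{\sqrt R}\Big(\mathbf 1_{\{|y|\le\frac12\}}+\frac1{(y+2)\sqrt{\ln R}}\Big),\qquad y\ge-\tfrac12.
\]
With $N=\lceil s\rceil+2$ as before, it follows that
\[
\|u_1\|_{H^s}^2\ls R\sum_{j\le N}\int_{-1/2}^{2R}|h^{(j)}(y)|^2(y+2)\,dy\ls\delta^2\ve^2,
\]
uniformly in $R$. Fix $\delta=\delta(s)$ so that $\|u_1\|_{H^s}\le\ve$, and choose $R$ by
\begin{equation}\label{def:R}
\ln R=2000\,(\delta\ve)^{-\frac4n}.
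\end{equation}
Since $\int_0^R(y+2)^{-1}dy\ge\frac12\ln R$, we have
\begin{equation}\label{hlower}
h(0)\ge\frac{\delta\ve}{\sqrt R},\qquad\int_0^Rh(y)\,dy\ge\frac{\delta\ve}2\sqrt{\frac{\ln R}R}.
\end{equation}
We assume that $T_\ve>R$ and derive a contradiction.

\subsection{Reduction to one space dimension}

By Sobolev embedding and the equation, $u\in C^2([0,R]\times\R^3)$, and $u$ and $\p u$ are bounded there. Let $x_R=(R,0,0)$. On the ball $|x-x_R|\le R$ we have $x_2^2+x_3^2\le2Rx_1$, so $u_1(x)=h(x_1)$ there.

For $j=2,3$, the function $z=\p_ju$ solves a linear equation $\p_t^2z-\Delta z=az+b\p_tz$ with bounded coefficients, and its Cauchy data vanish on this ball. By the local energy inequality, $z=0$ in the cone $\{|x-x_R|\le R-t\}$. Hence $\phi(t,y)=u(t,y,0,0)$ satisfies
\[
\p_t^2\phi-\p_y^2\phi=F:=\phi^n(\p_t\phi)^{3-n},\qquad\phi(0,y)=0,\quad\p_t\phi(0,y)=h(y)
\]
in the triangle $\mathcal T=\{(t,y):0\le t\le y\le2R-t\}$. By continuity, this holds up to the boundary. The functions $w_\pm=(\p_t\pm\p_y)\phi$ satisfy, in $\mathcal T$,
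\begin{equation}\label{char}
w_\pm(t,y)=h(y\pm t)+\int_0^tF(\tau,y\pm(t-\tau))\,d\tau,\qquad\phi(t,y)=\frac12\int_0^t(w_++w_-)(\tau,y)\,d\tau.
\end{equation}

We claim that $\phi$, $w_\pm$ and $F$ are nonnegative in $\mathcal T$. Let
\[
\beta(t)=\max_{t\le y\le2R-t}\max\{0,-\phi(t,y),-w_+(t,y),-w_-(t,y)\}.
\]
We have $F=\phi(\p_t\phi)^2$ for $n=1$ and $F=\frac12\phi^2(w_++w_-)$ for $n=2$. In both cases $F(t,y)\ge-C_u\beta(t)$, where $C_u$ depends on the solution. As $h\ge0$, \eqref{char} gives $\beta(t)\le(C_u+1)\int_0^t\beta(\tau)d\tau$. So $\beta=0$, which proves the claim.

Put $f(t)=\phi(t,t)$ for $0\le t\le R$. By \eqref{char}, $f'(t)=w_+(t,t)\ge h(2t)$. Then \eqref{hlower} gives
\begin{equation}\label{flower}
f(t)\ge\frac{\delta\ve}4\sqrt{\frac{\ln R}R}\qquad\text{for }\frac R2\le t\le R.
\end{equation}

\subsection{Blowup along a light ray}

\noindent\textbf{Case 1.} $n=1$.
Let $g(t)=w_-(t,t)$, so that $g(t)\ge g(0)=h(0)>0$. Since $\p_t\phi\ge\frac12w_-\ge0$, we have $g'(t)=F(t,t)\ge\frac14f(t)g(t)^2$. Integrating $(-1/g)'\ge\frac14f$ and using \eqref{hlower} and \eqref{flower}, we find
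\[
\frac{\sqrt R}{\delta\ve}\ge\frac1{g(0)}\ge\frac14\int_{R/2}^Rf(t)\,dt\ge\frac{\delta\ve}{32}\sqrt{R\ln R}.
\]
Thus $\ln R\le1024\,(\delta\ve)^{-4}$, which contradicts \eqref{def:R}.

\smallskip
\noindent\textbf{Case 2.} $n=2$.
Now $F\ge\frac12\phi^2w_-=\frac16(\p_t-\p_y)(\phi^3)$. By \eqref{char} and $\phi(0,\cdot)=0$,
\[
f'(t)=w_+(t,t)\ge\int_0^tF(\tau,2t-\tau)\,d\tau\ge\frac16f(t)^3.
\]
Hence $(f^{-2})'\le-\frac13$ on $[\frac R2,R]$, and so $f(\frac R2)^{-2}\ge\frac R6$. By \eqref{flower}, $\ln R\le96\,(\delta\ve)^{-2}$, which again contradicts \eqref{def:R}.

\smallskip
In both cases $T_\ve\le R=\exp\big(2000\,(\delta\ve)^{-4/n}\big)$. This proves Theorem \ref{thm:3}.\qed

\begin{thebibliography}{99}
\small

\bibitem{BC1} H. Bahouri, J.-Y. Chemin, \textit{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}, Arch. Rational Mech. Anal. 127 (1994), 159--181.

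\bibitem{BC2} H. Bahouri, J.-Y. Chemin, \textit{\'Equations d'ondes quasilin\'eaires et estimations de Strichartz}, Amer. J. Math. 121 (1999), 1337--1377.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \textit{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CK} M. Christ, A. Kiselev, \textit{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{FW} D. Fang, C. Wang, \textit{Sharp global existence for semilinear wave equation with small data}, arXiv:math/0612249.

\bibitem{GLY} M. Gao, J. Li, H. Yin, \textit{Long time smooth solutions of 3D cubic quasilinear wave systems with small weakly decaying initial data}, arXiv:2604.17683.

\bibitem{GY} M. Gao, H. Yin, \textit{Global classical solutions to 3D irrotational compressible Euler equations of Chaplygin gases with weakly decaying initial data}, arXiv:2608.13166.

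\bibitem{HY} F. Hou, H. Yin, \textit{Long time solutions of quasilinear Klein--Gordon equations with small weakly decaying initial data}, arXiv:2302.10384.

\bibitem{IPT} M. Ifrim, B. Pineau, D. Tataru, \textit{Rough global solutions for 3D gravity waves with nonlocalized data}, arXiv:2611.36584.

\bibitem{IT} M. Ifrim, D. Tataru, \textit{Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions}, preprint, 2024.

\bibitem{JMR} J.-L. Joly, G. M\'etivier, J. Rauch, \textit{Global solutions to Maxwell equations in a ferromagnetic medium}, Ann. Henri Poincar\'e 1 (2000), 307--340.

\bibitem{Kato} T. Kato, \textit{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. 58 (1975), 181--205.

\bibitem{Kl} S. Klainerman, \textit{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. 38 (1985), 321--332.

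\bibitem{KM} S. Klainerman, M. Machedon, \textit{Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. 46 (1993), 1221--1268.

\bibitem{Lieb} E. H. Lieb, \textit{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{L1} H. Lindblad, \textit{A sharp counterexample to the local existence of low-regularity solutions to nonlinear wave equations}, Duke Math. J. 72 (1993), 503--539.

\bibitem{L2} H. Lindblad, \textit{Counterexamples to local existence for semi-linear wave equations}, Amer. J. Math. 118 (1996), 1--16.

\bibitem{MNNO} S. Machihara, M. Nakamura, K. Nakanishi, T. Ozawa, \textit{Endpoint Strichartz estimates and global solutions for the nonlinear Dirac equation}, J. Funct. Anal. 219 (2005), 1--20.

\bibitem{MS} S. J. Montgomery-Smith, \textit{Time decay for the bounded mean oscillation of solutions of the Schr\"odinger and wave equations}, Duke Math. J. 91 (1998), 393--408.

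\bibitem{PS} F. Pusateri, J. Shatah, \textit{Space-time resonances and the null condition for first-order systems of wave equations}, Comm. Pure Appl. Math. 66 (2013), 1495--1540.

\bibitem{SS} H. F. Smith, C. D. Sogge, \textit{Global Strichartz estimates for nontrapping perturbations of the Laplacian}, Comm. Partial Differential Equations 25 (2000), 2171--2183.

\bibitem{Tao} T. Tao, \textit{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Internat. Math. Res. Notices (2001), 299--328.

\bibitem{Tat} D. Tataru, \textit{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III}, J. Amer. Math. Soc. 15 (2002), 419--442.

\bibitem{Tay} M. E. Taylor, \textit{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.

\bibitem{Yu} V. I. Yudovich, \textit{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

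\end{thebibliography}

\end{document}
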